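\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PFA}{\textsc{PFA}}
\newcommand{\BPFA}{\textsc{BPFA}}
\newcommand{\PID}{\textsc{PID}}
\newcommand{\MA}{\textsc{MA}}
\newcommand{\CH}{\textsc{CH}}
\newcommand{\ARS}{\textsc{OCA}_{\mathrm{ARS}}}
\newcommand{\w}{\omega}
\newcommand{\restr}{\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conc}{{}^\frown}

\title{Consequences of $\PFA$ that keep the continuum small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a way of coding subsets of $\w_1$ that needs only the P--ideal dichotomy on $\w_1$. We use it to prove that this dichotomy, together with the existence of a saturated ideal on $\w_1$, implies $2^{\aleph_0}\leq 2^{\aleph_1}=\aleph_2$. We also prove that the dichotomy fails whenever a new subset of $\w_1$ is added to a model of $\PFA$ by an $\aleph_2$--c.c.\ forcing preserving $\w_1$. Finally, we show that Martin's Axiom and the Open Colouring Axiom of Abraham, Rubin and Shelah together imply $2^{\aleph_0}=\aleph_2$.
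\end{abstract}

\maketitle

\section{Introduction}

Martin's Axiom ($\MA$) leaves the size of the continuum open, whereas the Proper Forcing Axiom ($\PFA$) implies $2^{\aleph_0}=\aleph_2$, by work of Todor\v{c}evi\'c and Veli\v{c}kovi\'c. Moore (\cite{MRP}) drew the same conclusion from the bounded form $\BPFA$. Caicedo and Veli\v{c}kovi\'c (\cite{CV}) went on to show that two models $W\subseteq V$ of $\BPFA$ with the same $\w_2$ have the same subsets of $\w_1$. One would like to know which of the combinatorial consequences of forcing axioms are responsible for these phenomena.

Asper\'o and Mota (\cite{AM}, \cite{AM2}) showed that many of them are not. Their iterations with symmetric systems of side conditions have the $\aleph_2$--chain condition, and force fragments of $\PFA$ going well beyond $\MA_{\aleph_1}$ together with $2^{\aleph_0}>\aleph_2$. Asper\'o and Golshani (\cite{AG}) have pursued this programme further. Much less is known in the other direction. Among the Ramsey--theoretic consequences of $\PFA$, the outstanding example is Moore's theorem (\cite{MOCA}) that the two Open Colouring Axioms, that of Todor\v{c}evi\'c and that of Abraham, Rubin and Shelah, jointly imply $2^{\aleph_0}=\aleph_2$.

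This paper is mostly about the other central principle of this kind, the P--ideal dichotomy ($\PID$) of \cite{AT} and \cite{T00}. A \emph{P--ideal} on a set $S$ is an ideal $\mathcal I$ of countable subsets of $S$, containing the finite sets, such that any countably many members of $\mathcal I$ are included modulo finite sets in a single member of $\mathcal I$.

\begin{definition}
$\PID$ says that for every P--ideal $\mathcal I$ on a set $S$, either
\begin{itemize}
\item[(1)] there is an uncountable $Y\subseteq S$ all of whose countable subsets are in $\mathcal I$, or
\item[(2)] $S$ is a union of countably many sets, none of which has an infinite subset in $\mathcal I$.
\end{itemize}
$\PID_{\w_1}$ is the restriction of $\PID$ to sets $S$ of size $\aleph_1$.
\end{definition}

$\PID$ follows from $\PFA$ and is compatible with $\CH$, and the consistency of $\PID_{\w_1}$ requires no large cardinals. The full dichotomy implies $\mathfrak b\leq\aleph_2$ (Todor\v{c}evi\'c, see \cite{T11}) and the Singular Cardinal Hypothesis (Viale, \cite{Viale}). Todor\v{c}evi\'c has asked whether it implies $2^{\aleph_0}\leq\aleph_2$.

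By a \emph{saturated ideal on $\w_1$} we mean a proper $\sigma$--ideal $J$ on $\w_1$, containing the singletons, such that $\mathcal P(\w_1)/J$ has the $\aleph_2$--c.c. Such an ideal does not by itself bound the continuum: under Martin's Maximum the nonstationary ideal is saturated, and it remains so in all c.c.c.\ extensions (\cite{FMS}). Our main result gives a positive answer to Todor\v{c}evi\'c's question in the presence of a saturated ideal.

\begin{theorem}\label{main}
$\PID_{\w_1}$ implies that there are $2^{\aleph_1}$--many uncountable subsets of $\w_1$ with pairwise countable intersections. If $\PID_{\w_1}$ holds and there is a saturated ideal on $\w_1$, then $2^{\aleph_0}\leq 2^{\aleph_1}=\aleph_2$.
\end{theorem}

Jech and Prikry (\cite{JP}) proved the second assertion with $\CH$ in place of $\PID_{\w_1}$. The existence of a family as in the first assertion is not provable in \textsc{ZFC} (Baumgartner, \cite{B76}).

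Our next result is a form of the Caicedo--Veli\v{c}kovi\'c theorem in which the larger model need not satisfy any forcing axiom.

\begin{theorem}\label{outer}
Suppose $\PID_{\w_1}$ holds. Let $W$ be an inner model of $\textsc{ZFC}+\PFA$ which computes $\w_1$ and $\w_2$ correctly, and whose stationary subsets of $\w_2$ are stationary in $V$. Then $\mathcal P(\w_1)\subseteq W$.
\end{theorem}

The hypotheses relating $W$ and $V$ hold whenever $V$ is an $\w_1$--preserving $\aleph_2$--c.c.\ extension of $W$. Thus a single random real destroys $\PID$ over a model of $\PFA$, and no further proper forcing with the $\aleph_2$--c.c., such as the iterations of \cite{AM}, can restore it.

The last theorem concerns the axiom $\ARS$ of \cite{ARS}. This axiom says that if $X$ is a second countable Hausdorff space of size $\aleph_1$ and $c:[X]^2\to 2$ is continuous, then $X$ is a union of countably many $c$--homogeneous sets. Abraham, Rubin and Shelah proved it consistent with $\MA$ and asked whether it is compatible with $2^{\aleph_0}>\aleph_2$. Gilton and Neeman (\cite{GN}) built a model of $\ARS+2^{\aleph_0}=\aleph_3$ that also satisfies the forcing axiom for Knaster posets of size $\aleph_1$ and $\aleph_2$--many dense sets. Their restriction on the size of the posets turns out to be necessary.

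\begin{theorem}\label{ars}
The forcing axiom for Knaster posets of size $\aleph_2$ and $\aleph_2$--many dense sets refutes $\ARS$. Hence $\MA+\ARS$ implies $2^{\aleph_0}=\aleph_2$.
\end{theorem}

The general plan of coding objects by uncountable sets, and then limiting the number of objects that a small set can code, comes from \cite{MOCA}. The new ingredient is a colouring of triples of countable ordinals that makes such codes accessible to P--ideals. We think of it as giving a colour to an interval $[\alpha,\beta]$ as seen from a larger ordinal $\gamma$. To define it we follow Todor\v{c}evi\'c's minimal walk (\cite{T87}) from $\gamma$ towards $\beta$ until it first distinguishes $\alpha$ from $\beta$, and there we apply Moore's rectangular colouring (\cite{Lspace}). The walk makes the colour almost independent of $\gamma$, and this gives us a P--ideal. Moore's colouring lets us obtain any colour by moving $\beta$ alone, and this rules out alternative (2).

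We do not decide whether $\PID$ alone bounds the continuum. Nor do we decide whether the restriction of $\PFA$ to $\aleph_2$--c.c.\ posets does, a question raised in \cite{AG}.

The colouring is defined in Section \ref{colouring} and the codes are obtained in Section \ref{codes}. Sections \ref{pmain}, \ref{pouter} and \ref{pars} contain the proofs of the three theorems; the last of these can be read on its own. In Section \ref{apps} we draw further consequences of $\PID_{\w_1}$, among them that Lebesgue measure cannot be extended to all sets of reals. For background on proper forcing and on saturated ideals we refer to \cite{Jech}.

\section{A coherent colouring of triples}\label{colouring}

Fix a sequence $\vec C=\langle C_\gamma : 0<\gamma<\w_1\rangle$ such that $0\in C_\gamma\subseteq\gamma$ and such that, for every $\beta<\gamma$, the set $C_\gamma\cap\beta$ is finite and $C_\gamma\setminus\beta$ is nonempty. For a countable elementary substructure $N$ we write $\delta_N=N\cap\w_1$. We need the following theorem.

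\begin{theorem}[Moore, \cite{Lspace}]\label{moore}
There is a function $o:[\w_1]^2\to\w$ such that for all uncountable $A,B\subseteq\w_1$ and all $n<\w$ there are $\beta\in A$ and $\gamma\in B$ with $\beta<\gamma$ and $o(\beta,\gamma)=n$.
\end{theorem}

Specifically, we take $o$ to be the function $\mathrm{osc}^\ast$ of \cite{Lspace}. It is computed from $\vec C$ by absolute recursions, so it belongs to every inner model containing $\vec C$.

Let $S=\{(\alpha,\beta):\alpha<\beta<\w_1\}$ and $S_\gamma=\{(\alpha,\beta)\in S:\beta<\gamma\}$. We call the members of $S$ \emph{intervals}, and we picture $(\alpha,\beta)$ as the closed interval $[\alpha,\beta]$.

\begin{definition}
For $\alpha<\beta\leq\gamma<\w_1$ define $h(\alpha,\beta,\gamma)<\w$ by recursion on $\gamma$. Let $h(\alpha,\beta,\beta)=0$, and for $\gamma>\beta$ let
$$h(\alpha,\beta,\gamma)=\begin{cases}
o(\beta,\gamma) & \text{if } C_\gamma\cap[\alpha,\beta)\neq\emptyset,\\
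h(\alpha,\beta,\min(C_\gamma\setminus\beta)) & \text{otherwise.}
\end{cases}$$
If $p=(\alpha,\beta)$ we also write $h(p,\gamma)$.
\end{definition}

\begin{lemma}\label{coh}
If $\delta\leq\gamma<\w_1$ and $\delta$ is a nonzero limit ordinal, then there is $\lambda<\delta$ such that $h(\alpha,\beta,\gamma)=h(\alpha,\beta,\delta)$ whenever $\lambda<\alpha<\beta<\delta$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, the case $\gamma=\delta$ being trivial. Let $\gamma>\delta$ and $\gamma'=\min(C_\gamma\setminus\delta)$. If $\max(C_\gamma\cap\delta)<\alpha<\beta<\delta$, then $C_\gamma\cap[\alpha,\beta)=\emptyset$ and $\min(C_\gamma\setminus\beta)=\gamma'$. Hence $h(\alpha,\beta,\gamma)=h(\alpha,\beta,\gamma')$, and the induction hypothesis applies to $\gamma'$.
\end{proof}

Call $Y\subseteq S$ \emph{sparse} if it has finite intersection with each of the sets
$$K(\xi)=\{(\alpha,\beta)\in S:\alpha\leq\xi\leq\beta\}\qquad(\xi<\w_1).$$
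In particular, only finitely many members of a sparse set have any given left endpoint.

\begin{lemma}\label{modfin}
If $Y$ is sparse and $\delta\leq\gamma<\w_1$, then $h(p,\gamma)=h(p,\delta)$ for all but finitely many $p\in Y\cap S_\delta$.
\end{lemma}

\begin{proof}
Otherwise there are exceptions $p_n=(\alpha_n,\beta_n)$, for $n<\w$, with the $\alpha_n$ strictly increasing. Let $\epsilon=\sup_n\alpha_n\leq\delta$. Since $Y\cap K(\epsilon)$ is finite, $\beta_n<\epsilon$ for all large $n$. Two applications of Lemma \ref{coh} give $h(p_n,\gamma)=h(p_n,\epsilon)=h(p_n,\delta)$ for all large $n$, a contradiction.
\end{proof}

We will read the colour of $(\alpha,\beta)$ as a finite amount of information about a subset of $\alpha$. For each $\alpha<\w_1$ fix a list $\langle s^\alpha_n:n<\w\rangle$, possibly with repetitions, of the finite partial functions from $\alpha$ to $2$. For $\xi<\w_1$ let
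$$h_\xi(\alpha,\beta,\gamma)=s^\alpha_{h(\alpha,\beta,\gamma)}(\xi)$$
if the right--hand side is defined, and let $h_\xi(\alpha,\beta,\gamma)=0$ otherwise.

\begin{lemma}\label{free}
Let $N\preccurlyeq H(\w_2)$ be countable with $o\in N$, and let $\delta=\delta_N$. Suppose $\alpha<\delta$, $A\in N$ is an uncountable subset of $\w_1$, and $s$ is a finite partial function from $\alpha$ to $2$. Then there is $\beta\in A$ such that $\alpha<\beta<\delta$ and $h_\xi(\alpha,\beta,\delta)=s(\xi)$ for all $\xi\in\dom(s)$.
\end{lemma}

\begin{proof}
Let $s=s^\alpha_n$, let $\eta=\min(C_\delta\setminus\alpha)$, and let $A'=A\setminus(\eta+1)\in N$. The set
$$B=\{\gamma<\w_1: o(\beta,\gamma)\neq n\text{ for all }\beta\in A'\cap\gamma\}$$
belongs to $N$, and it is countable by Theorem \ref{moore}. Hence $\delta\notin B$. Take $\beta\in A'\cap\delta$ with $o(\beta,\delta)=n$. As $\eta\in C_\delta\cap[\alpha,\beta)$, we have $h(\alpha,\beta,\delta)=n$.
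\end{proof}

\section{Codes for subsets of $\w_1$}\label{codes}

Given $x:\w_1\to2$ and $\xi,\gamma<\w_1$, let
$$B_x(\xi,\gamma)=\{(\alpha,\beta)\in S_\gamma:\xi<\alpha\text{ and }h_\xi(\alpha,\beta,\gamma)\neq x(\xi)\}.$$
These are the intervals above $\xi$ which, seen from $\gamma$, report the wrong value for $x(\xi)$.

\begin{definition}
A set $Y\subseteq S$ is \emph{$x$--correct} if it is sparse and $Y\cap B_x(\xi,\gamma)$ is finite for all $\xi,\gamma<\w_1$. A \emph{code for $x$} is an uncountable $x$--correct set. We let $\mathcal I_x$ be the ideal of countable $x$--correct sets.
\end{definition}

Note that a set is $x$--correct if and only if all its countable subsets are.

\subsection{General facts}

The four lemmas in this subsection are theorems of \textsc{ZFC}.

\begin{lemma}\label{ad}
If $x\neq y$, $Y$ is $x$--correct and $Y'$ is $y$--correct, then $Y\cap Y'$ is countable. In fact, if $x(\xi)\neq y(\xi)$, then only finitely many members of $Y\cap Y'$ have left endpoint above $\xi$.
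\end{lemma}

\begin{proof}
If there were infinitely many such intervals, then infinitely many would lie in a single $S_\gamma$. Each of these belongs to $Y\cap B_x(\xi,\gamma)$ or to $Y'\cap B_y(\xi,\gamma)$, and both sets are finite. The remaining members of $Y\cap Y'$ form a countable set by sparseness.
\end{proof}

\begin{lemma}\label{local}
Let $\delta<\w_1$ and $Y\subseteq S_\delta$. Then $Y$ is $x$--correct if and only if $Y\cap K(\xi)$ and $Y\cap B_x(\xi,\delta)$ are finite for all $\xi<\delta$.
\end{lemma}

\begin{proof}
Suppose these intersections are finite. For $\xi\geq\delta$ they are empty, so they are finite for all $\xi$ and $Y$ is sparse. Let $\gamma<\w_1$. By Lemma \ref{modfin}, $h(p,\gamma)=h(p,\delta)$ for all but finitely many $p$ in $Y\cap S_\gamma=Y\cap S_{\min\{\gamma,\delta\}}$. So $Y\cap B_x(\xi,\gamma)$ is included modulo a finite set in $Y\cap B_x(\xi,\delta)$, and is therefore finite. The converse is trivial.
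\end{proof}

\begin{lemma}\label{pideal}
$\mathcal I_x$ is a P--ideal on $S$.
\end{lemma}

\begin{proof}
Let $a_n\in\mathcal I_x$ for $n<\w$, and take an infinite $\delta<\w_1$ with $\bigcup_n a_n\subseteq S_\delta$. List the sets $K(\xi)$ and $B_x(\xi,\delta)$, for $\xi<\delta$, as $\langle L_j:j<\w\rangle$. Let
$$a=\bigcup_{n<\w}\Big(a_n\setminus\bigcup_{j\leq n}L_j\Big).$$
Each $a_n\setminus a$ is finite. Each $a\cap L_j$ is included in the finite set $\bigcup_{n<j}(a_n\cap L_j)$, so $a\in\mathcal I_x$ by Lemma \ref{local}.
\end{proof}

\begin{lemma}\label{notsecond}
If $S=\bigcup_{n<\w}X_n$, then some $X_n$ has an infinite subset in $\mathcal I_x$.
\end{lemma}

\begin{proof}
For each $\alpha$ there is an $n$ such that $\{\beta:(\alpha,\beta)\in X_n\}$ is uncountable. So we may fix $n$ and an uncountable $A\subseteq\w_1$ such that $A_\alpha=\{\beta:(\alpha,\beta)\in X_n\}$ is uncountable for every $\alpha\in A$. Let $N\preccurlyeq H(\w_2)$ be countable with $o,X_n,A\in N$. Let $\delta=\delta_N$ and write $\delta=\{\xi_i:i<\w\}$.

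We choose ordinals $\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots$ below $\delta$. At step $j$, first take $\alpha_j\in A\cap\delta$ above $\xi_0,\dots,\xi_j$ and above all earlier choices. Since $A_{\alpha_j}\in N$, Lemma \ref{free} provides $\beta_j\in A_{\alpha_j}\cap\delta$ such that
$$h_{\xi_i}(\alpha_j,\beta_j,\delta)=x(\xi_i)\quad\text{for all }i\leq j.$$
The set $a=\{(\alpha_j,\beta_j):j<\w\}\subseteq X_n\cap S_\delta$ has at most one member in each $K(\xi)$, and at most $i$ members in $B_x(\xi_i,\delta)$. By Lemma \ref{local}, $a\in\mathcal I_x$.
\end{proof}

By Lemma \ref{pideal} the dichotomy applies to $\mathcal I_x$, and by Lemma \ref{notsecond} its second alternative fails. We have proved the following.

\begin{proposition}\label{exists}
$(\PID_{\w_1})$ Every $x:\w_1\to2$ has a code.
\end{proposition}

\section{Proving Theorem \ref{main}}\label{pmain}

Assume $\PID_{\w_1}$ and choose a code for each $x:\w_1\to 2$. Since $|S|=\aleph_1$, the first assertion of the theorem follows from Lemma \ref{ad}.

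The rest is the argument of Jech and Prikry. Let $J$ be a saturated ideal on $\w_1$ and suppose $2^{\aleph_1}>\aleph_2$. Take uncountable sets $A_i\subseteq\w_1$, for $i<\w_3$, with pairwise countable intersections, and let $f_i(\alpha)=\min(A_i\setminus\alpha)$. If $i\neq i'$, then $f_i$ and $f_{i'}$ agree only on a countable set.

Let $G$ be generic for $\mathcal P(\w_1)/J$. By Solovay's theorem that saturated ideals are precipitous (see \cite{Jech}, Chapter 22), the ultrapower of $V$ by $G$ is isomorphic to a transitive class $M\subseteq V[G]$. The functions $f_i$ represent distinct ordinals below $\w_1^M$. By the $\aleph_2$--c.c., both $\w_2^V$ and $\w_3^V$ are cardinals in $V[G]$. In particular $\w_1^M\leq\w_2^V$, and so $V[G]$ contains an injection from $\w_3^V$ into $\w_2^V$. This is a contradiction. \qed

\section{Proving Theorem \ref{outer}}\label{pouter}

We will establish two facts about a model $W$ of $\PFA$. The first lets $W$ read any code that has uncountably many intervals in the gaps of some club of $W$. The second ensures that every code is of this form.

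\subsection{Decomposing coherent sequences}

A sequence $\vec k=\langle k_\nu:\nu<\w_1\rangle$ of functions $k_\nu:\nu\to2$ is \emph{coherent} if $k_\nu\restr\mu$ and $k_\mu$ differ on a finite set whenever $\mu<\nu$. The next lemma is the analogue of $\ARS$ for such sequences. Its proof combines the preassignment of colours of \cite{ARS} with Todor\v{c}evi\'c's method of models as side conditions.

\begin{lemma}\label{decomp}
$(\PFA)$ For every coherent $\vec k$ there is $\ell:\w_1\to\w\times2$ such that $k_\nu(\mu)=i$ whenever $\mu<\nu$ and $\ell(\mu)=\ell(\nu)=(n,i)$.
\end{lemma}

\begin{proof}
In this proof a \emph{model} is a countable $N\preccurlyeq H(\w_2)$ with $\vec k\in N$. Functions are applied to tuples coordinatewise. Given a model $N$, a tuple $\bar\mu\in(\w_1\setminus\delta_N)^m$ and $v\in2^m$, say that $(\bar\mu,v)$ is \emph{$N$--feasible} if for every $A\subseteq(\w_1)^m$ with $\bar\mu\in A\in N$ there is $\bar\mu'\in A\cap N$ such that $k_{\delta_N}(\bar\mu')=v$. By shrinking $A$, we can then find such a $\bar\mu'$ with all entries above any given $\gamma<\delta_N$. Feasibility does not depend on the order of the coordinates, and it holds trivially when $m=0$.

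\begin{claim}\label{ext}
If $(\bar\mu,v)$ is $N$--feasible and $\delta_N\leq\nu<\w_1$, then $(\bar\mu\conc\nu,v\conc i)$ is $N$--feasible for some $i<2$.
\end{claim}

\begin{proof}
Suppose $A_0,A_1\in N$ witness the two failures. The projection of $A_0\cap A_1$ to the first $m$ coordinates is in $N$ and contains $\bar\mu$. Hence it contains some $\bar\mu'\in N$ with $k_{\delta_N}(\bar\mu')=v$. Take $\nu'\in N$ with $\bar\mu'\conc\nu'\in A_0\cap A_1$. This contradicts the choice of $A_i$ for $i=k_{\delta_N}(\nu')$.
\end{proof}

\begin{claim}\label{concat}
Let $N\in N'$ be models. If $(\bar\mu,v)$ is $N$--feasible, $\bar\mu\in N'$, and $(\bar\nu,w)$ is $N'$--feasible, then $(\bar\mu\conc\bar\nu,v\conc w)$ is $N$--feasible.
\end{claim}

\begin{proof}
We may assume that $\bar\nu$ is nonempty. Let $\bar\mu\conc\bar\nu\in A\in N$. Let $A'$ be the set of tuples $\bar\mu'$ for which there are $\eta<\w_1$ and pairwise disjoint tuples $\bar\nu_j$ from $\eta$, for $j<\w$, such that $\bar\mu'\conc\bar\nu_j\in A$ and $k_\eta(\bar\nu_j)=w$ for all $j$. Then $A'\in N$. The section $\{\bar\nu':\bar\mu\conc\bar\nu'\in A\}$ belongs to $N'$, so the feasibility of $(\bar\nu,w)$ shows that $\bar\mu\in A'$, with $\eta=\delta_{N'}$.

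Now take $\bar\mu'\in A'\cap N$ with $k_{\delta_N}(\bar\mu')=v$, and take witnesses $\eta$ and $\langle\bar\nu_j:j<\w\rangle$ for it in $N$. By coherence, $k_{\delta_N}(\bar\nu_j)=k_\eta(\bar\nu_j)=w$ for all but finitely many $j$. For any such $j$, the tuple $\bar\mu'\conc\bar\nu_j$ is as required.
\end{proof}

If $\ell(\mu)=(n,i)$, call $i$ the \emph{colour} of $\mu$. Let $\mathbb P$ consist of the pairs $p=(\mathcal N_p,\ell_p)$ with the following properties, ordered by reverse inclusion in both coordinates.
\begin{itemize}
\item[(a)] $\mathcal N_p$ is a finite $\in$--chain of models and $\ell_p$ is a finite partial function from $\w_1$ to $\w\times 2$.
\item[(b)] If $\mu<\nu$ and $\ell_p(\mu)=\ell_p(\nu)=(n,i)$, then $k_\nu(\mu)=i$.
\item[(c)] For each $N\in\mathcal N_p$, the block of $N$, together with its colours, is $N$--feasible. Here the \emph{block} of $N$ is the tuple of those $\mu\in\dom(\ell_p)$ for which $N$ is the last model in $\mathcal N_p$ with $\delta_N\leq\mu$.
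\end{itemize}
Any $\mu<\w_1$ can be added to the domain of a condition. We give it an unused $n$, and a colour supplied by Claim \ref{ext} (or any colour, if $\mu$ falls in no block). So it suffices to prove that $\mathbb P$ is proper.

Let $N^\ast\preccurlyeq H(\theta)$ be countable, with $\theta$ large and $\vec k,\mathbb P\in N^\ast$. Put $N=N^\ast\cap H(\w_2)$ and $\delta=\delta_N$. If $p\in\mathbb P\cap N^\ast$, then $q=(\mathcal N_p\cup\{N\},\ell_p)$ is a condition. To see that $q$ is $(N^\ast,\mathbb P)$--generic, let $D\in N^\ast$ be dense and let $r\in D$ extend $q$. We will find a member of $D\cap N^\ast$ compatible with $r$.

For a condition $t$ and $M\in\mathcal N_t$ write $t|M=(\mathcal N_t\cap M,\ell_t\restr\delta_M)$. Let $\bar\mu$ enumerate $\dom(\ell_r)\setminus\delta$ increasingly, and let $v$ list the colours of its entries. By (c) and repeated use of Claim \ref{concat}, starting from the last model of $r$, the pair $(\bar\mu,v)$ is $N$--feasible. Let $A$ be the set of tuples $\bar\mu'$ for which there are $t\in D$ and $M\in\mathcal N_t$ such that
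\begin{itemize}
\item $t|M=r|N$,
\item $\bar\mu'$ enumerates $\dom(\ell_t)\setminus\delta_M$ increasingly, and
\item $\ell_t(\bar\mu')=\ell_r(\bar\mu)$.
\end{itemize}
The parameters $r|N$ and $\ell_r(\bar\mu)$ are in $N$, so $\bar\mu\in A\in N$. By coherence there is $\gamma<\delta$ such that $k_\nu$ and $k_\delta$ agree on $[\gamma,\delta)$ for every entry $\nu$ of $\bar\mu$. Choose $\bar\mu'\in A\cap N$ above $\gamma$ with $k_\delta(\bar\mu')=v$, and choose a witness $t\in N^\ast$ for it.

We check that $(\mathcal N_t\cup\mathcal N_r,\ell_t\cup\ell_r)$ is a condition. Clause (a) holds because $t\in N$ and $t$ extends $r|N$. Each block is a block of $t$ or of $r$, which gives (c). The only new instances of (b) involve an entry $\mu$ of $\bar\mu'$ and an entry $\nu$ of $\bar\mu$. For these, $k_\nu(\mu)=k_\delta(\mu)$, which is the colour of $\mu$.
\end{proof}

\subsection{Fast clubs over models of $\PFA$}

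Let $u=\langle u_n:n<\w\rangle$ be a sequence in $2^\w$, let $c\in2^\w$, and let $\delta<\w_1$ be a limit point of a set $E\subseteq\w_1$. We say that \emph{$u$ converges to $c$ along $E$ at $\delta$} if for every $m$ we have $c\restr m\subseteq u_{|C_\delta\cap\epsilon|}$ for all sufficiently large $\epsilon\in E\cap\delta$.

Under $\PFA$ we have $|H(\w_1)|=\aleph_2$. Fix an enumeration $\langle z_\nu:\nu<\w_2\rangle$ of $H(\w_1)$ and let $Z_\beta=\{z_\nu:\nu<\beta\}$. The properness argument in the next proof is the one Moore uses in \cite{MRP}.

\begin{lemma}\label{stat}
$(\PFA)$ For stationarily many $\beta<\w_2$ there are a club $E\subseteq\w_1$ and $c\in2^\w\setminus Z_\beta$ with the following property: for every limit point $\delta<\w_1$ of $E$, some $u\in Z_\beta$ converges to $c$ along $E$ at $\delta$.
\end{lemma}

\begin{proof}
Let $\mathbb C$ be Cohen forcing and let $c$ be its generic real. In $V[c]$, let $\mathbb Q$ consist of the nonempty closed bounded sets $e\subseteq\w_1$ such that, for each limit point $\delta$ of $e$, some $u\in V$ converges to $c$ along $e$ at $\delta$. The order is end--extension. Any ordinal above $\max(e)$ can be added to $e$, so $\mathbb Q$ adds a club.

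We show that $\mathbb C\ast\dot{\mathbb Q}$ is proper. Let $N_0\preccurlyeq H(\theta)$ be a countable model in $V$ containing this forcing, with $\theta$ large, and let $\delta=\delta_{N_0}$. For each club $E\in N_0$ the set $\{|C_\delta\cap\epsilon|:\epsilon\in E\cap\delta\}$ is infinite. As $N_0$ is countable, we can choose $u\in V$ such that for each club $E\in N_0$ and each $s\in2^{<\w}$ there is $\epsilon\in E\cap\delta$ with $s\subseteq u_{|C_\delta\cap\epsilon|}$.

Work in $V[c]$ with $N=N_0[c]$. Let $e\in\mathbb Q\cap N$, let $D\in N$ be dense in $\mathbb Q$, and let $m<\w$. In $N$ there is a continuous $\in$--chain $\langle M_\epsilon:\epsilon<\w_1\rangle$ of countable elementary substructures of a suitable $H(\chi)$, all containing $\mathbb Q$, $D$ and $e$. By the c.c.c., the club $\{\epsilon:\delta_{M_\epsilon}=\epsilon\}$ includes a club $E\in N_0$. Choose $\epsilon\in E\cap\delta$ with $c\restr m\subseteq u_{|C_\delta\cap\epsilon|}$. Choose $\gamma<\epsilon$ above $\max(e)$ and $\max(C_\delta\cap\epsilon)$, and extend $e\cup\{\gamma\}$ to some $e'\in D\cap M_\epsilon\subseteq N$. Every $\zeta\in e'\setminus e$ satisfies $C_\delta\cap\zeta=C_\delta\cap\epsilon$, and hence $c\restr m\subseteq u_{|C_\delta\cap\zeta|}$.

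Starting from any $e_0\in\mathbb Q\cap N$, apply this step to $e_m$, the $m$--th dense set in $N$, and $m$, obtaining $e_{m+1}$. Then $\bigcup_m e_m$ is cofinal in $\delta$, and $u$ converges to $c$ along it at $\delta$. So $\bigcup_m e_m\cup\{\delta\}$ is an $(N,\mathbb Q)$--generic condition. This proves properness.

Now let $F\subseteq\w_2$ be a club. We use the following standard form of $\PFA$ (see the proof of Theorem 2.53 in \cite{Woodin}): for every proper poset and large $\theta$, there are stationarily many $M\preccurlyeq H(\theta)$ of size $\aleph_1$, with $\w_1\subseteq M$, for which an $M$--generic filter exists. Take such an $M$ for $\mathbb C\ast\dot{\mathbb Q}$, containing $F$, $\vec C$ and $\langle z_\nu:\nu<\w_2\rangle$. Then $\beta=M\cap\w_2$ is in $F$, and $M\cap H(\w_1)=Z_\beta$. The corresponding generic extension of the transitive collapse of $M$ contains a real $c\notin Z_\beta$ and a club $E\subseteq\w_1$ with the required property, and this property is absolute.
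\end{proof}

\begin{lemma}\label{nofast}
Let $W$ be as in Theorem \ref{outer}. For every club $C\subseteq\w_1$ there is a club $E\in W$ such that $C\setminus E$ is uncountable.
\end{lemma}

\begin{proof}
Apply Lemma \ref{stat} in $W$ to get a stationary $T\subseteq\w_2$, with witnesses $E_\beta$ and $c_\beta$ for $\beta\in T$. By hypothesis $T$ is stationary in $V$. Suppose $C\setminus E_\beta$ is countable for all $\beta\in T$. Then there are $\gamma<\w_1$ and a stationary $T'\subseteq T$ such that $C\setminus\gamma\subseteq E_\beta$ for all $\beta\in T'$.

Fix a limit point $\delta>\gamma$ of $C$. For each $\beta\in T'$, some $u\in Z_\beta$ converges to $c_\beta$ along $E_\beta$ at $\delta$, and hence along $C$ at $\delta$. By Fodor's lemma a single $u$ works for stationarily many $\beta$. But $u$, $C$ and $\delta$ determine the limit, so all these $\beta$ have the same $c_\beta$. This real is in $W$, and so it belongs to $Z_\beta$ for all large $\beta$, a contradiction.
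\end{proof}

\subsection{Reading a code in the inner model}

We can now prove Theorem \ref{outer}. Choose $\vec C$ and the lists $\langle s^\alpha_n:n<\w\rangle$, for all $\alpha<\w_1$, inside $W$. Then $h$ and $\langle h_\xi:\xi<\w_1\rangle$ are in $W$. Let $x:\w_1\to2$ be in $V$, and use Proposition \ref{exists} in $V$ to get a code $Y$ for $x$.

The left endpoints of members of $Y$ are unbounded in $\w_1$. Hence the set $C$ of nonzero limit ordinals $\delta$ such that $\sup\{\alpha:(\alpha,\beta)\in Y\cap S_\delta\}=\delta$ is a club. By Lemma \ref{nofast}, take a club $E\in W$ with $C\setminus E$ uncountable. If $\delta\in C\setminus E$, then $E\cap\delta$ is bounded in $\delta$. It follows that uncountably many members of $Y$ belong to
$$R^\ast=\{(\alpha,\beta)\in S:[\alpha,\beta]\cap E=\emptyset\}.$$
Each maximal convex subset of $\w_1\setminus E$ is countable. So in $W$ we can write $R^\ast$ as a countable union of sets, each having at most one interval inside each of these convex sets. One of them, say $R$, has uncountable intersection with $Y$. Enumerate $R$ in $W$ as $p_\mu=(\alpha_\mu,\beta_\mu)$, for $\mu<\w_1$, in such a way that $\beta_\mu<\alpha_\nu$ whenever $\mu<\nu$. Let $I=\{\mu:p_\mu\in Y\}$.

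For $\xi<\w_1$ and $\mu<\nu<\w_1$ let $k^\xi_\nu(\mu)=h_\xi(p_\mu,\alpha_\nu)$. Since $R$ is sparse, each sequence $\langle k^\xi_\nu:\nu<\w_1\rangle$ is coherent by Lemma \ref{modfin}. Working in $W$, choose for each $\xi$ a function $\ell_\xi$ as in Lemma \ref{decomp}, and let $b_\mu(\xi)$ be the second coordinate of $\ell_\xi(\mu)$.

\begin{claim}
For each $\xi<\w_1$, we have $b_\mu(\xi)=x(\xi)$ for all but countably many $\mu\in I$.
\end{claim}

\begin{proof}
Otherwise there is an uncountable $I'\subseteq I$ on which $\ell_\xi$ has a constant value $(n,1-x(\xi))$. We may assume that $\alpha_\mu>\xi$ for $\mu\in I'$. Take $\nu\in I'$ with $I'\cap\nu$ infinite. For every $\mu\in I'\cap\nu$ we have $h_\xi(p_\mu,\alpha_\nu)=1-x(\xi)$. So $Y\cap B_x(\xi,\alpha_\nu)$ is infinite, which is impossible.
\end{proof}

By the claim, for every $\gamma<\w_1$ there is $\mu$ with $x\restr\gamma=b_\mu\restr\gamma$. Thus $x$ is a cofinal branch through the tree $U=\{b_\mu\restr\gamma:\mu,\gamma<\w_1\}$, which is in $W$ and has size $\aleph_1$ there. Baumgartner (\cite{B84}) proved from $\PFA$ that every tree $U$ of height $\w_1$ and size $\aleph_1$ carries a function $f:U\to\w$ such that $t$ and $t'$ are comparable whenever $s\leq t,t'$ and $f(s)=f(t)=f(t')$. Take such an $f$ in $W$. It is constant on uncountably many initial segments of $x$; let $s$ be one of them. Then
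$$x=\bigcup\{t\in U:s\subseteq t\text{ and }f(t)=f(s)\},$$
and so $x\in W$. \qed

\section{Proving Theorem \ref{ars}}\label{pars}

Assume the forcing axiom in the statement of the theorem. Applied to Cohen forcing, it gives $2^{\aleph_0}>\aleph_2$. Fix distinct $y_\alpha\in2^\w$ for $\alpha<\w_2$. Fix also uncountable sets $A_\alpha\subseteq\w_1$, for $\alpha<\w_2$, with pairwise countable intersections; these exist in \textsc{ZFC}.

Let $\Sigma=2^{<\w}\times2$, viewed as a countable discrete space. For distinct sequences $r,r'$ from $\Sigma$ of the same length, let $\Delta(r,r')$ be the first place where they differ. Say that $r$ and $r'$ \emph{split along} $y\in2^\w$ if, for $j=\Delta(r,r')$, both $r(j)$ and $r'(j)$ have first coordinate $y\restr j$.

\begin{lemma}\label{lines}
There is $X\subseteq\Sigma^\w$ of size $\aleph_1$ such that for every $\alpha<\w_2$ there is an uncountable $X_\alpha\subseteq X$ any two members of which split along $y_\alpha$.
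\end{lemma}

\begin{proof}
We use a relative of Baumgartner's poset for thinning out an almost disjoint family (\cite{B76}). A condition is a triple $(n,\sigma,I)$ such that:
\begin{itemize}
\item[(a)] $n<\w$ and $\sigma$ is a finite injective partial function from $\w_1$ to $\Sigma^n$;
\item[(b)] $I\subseteq\dom(\sigma)\times\w_2$ is finite, and $\xi\in A_\alpha$ whenever $(\xi,\alpha)\in I$;
\item[(c)] if $(\xi,\alpha),(\eta,\alpha)\in I$ and $\xi\neq\eta$, then $\sigma(\xi)$ and $\sigma(\eta)$ split along $y_\alpha$.
\end{itemize}
A condition $(n',\sigma',I')$ extends $(n,\sigma,I)$ if $n\leq n'$, $I\subseteq I'$, and $\sigma'(\xi)$ is defined and extends $\sigma(\xi)$ for all $\xi\in\dom(\sigma)$. This poset has size $\aleph_2$.

Let $(n,\sigma,I)$ be a condition, let $\alpha<\w_2$, and let $\xi\in A_\alpha\setminus\dom(\sigma)$. We claim that there is an extension of the form $(n+1,\sigma',I\cup\{(\xi,\alpha)\})$. If $(\eta,\alpha)\in I$ for some $\eta$, fix one such $\eta$, let
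$$\sigma'(\eta)=\sigma(\eta)\conc(y_\alpha\restr n,0),\qquad\sigma'(\xi)=\sigma(\eta)\conc(y_\alpha\restr n,1),$$
and lengthen the other sequences arbitrarily. If there is no such $\eta$, lengthen all sequences arbitrarily and give $\xi$ an unused value in $\Sigma^{n+1}$.

Next we check the Knaster property. Any uncountable set of conditions has an uncountable subset $\{(n,\sigma_i,I_i):i<\w_1\}$ with the following properties.
\begin{itemize}
\item The sets $\dom(\sigma_i)$ form a $\Delta$--system with root $a$, and the ranges of the relations $I_i$ form a $\Delta$--system with root $b$.
\item Any two of the conditions are isomorphic, by bijections between these finite sets that fix $a$ and $b$ pointwise and preserve $\sigma$ and $I$.
\item No member of $\dom(\sigma_i)\setminus a$ lies in $A_\alpha\cap A_\beta$ for distinct $\alpha,\beta\in b$.
\end{itemize}
The last item can be arranged because these finitely many intersections are countable.

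Take two of the conditions, say those with indices $0$ and $1$. For $\xi\in\dom(\sigma_0)\setminus a$ let $\xi'$ be the corresponding member of $\dom(\sigma_1)$. We define $\sigma$ on $\dom(\sigma_0)\cup\dom(\sigma_1)$ by adding one entry to each sequence. For $\xi\in\dom(\sigma_0)\setminus a$ there is at most one $\alpha\in b$ with $(\xi,\alpha)\in I_0$. If there is one, add $(y_\alpha\restr n,0)$ at $\xi$ and $(y_\alpha\restr n,1)$ at $\xi'$. If there is none, add any two distinct entries at $\xi$ and $\xi'$. On $a$ add anything.

Then $(n+1,\sigma,I_0\cup I_1)$ satisfies (a) and (b). An instance of (c) that does not come from one of the two conditions involves some $\alpha\in b$ and points $\xi$ and $\eta'$, where $\xi,\eta\in\dom(\sigma_0)\setminus a$ and $(\xi,\alpha),(\eta,\alpha)\in I_0$. If $\xi=\eta$, it holds by construction. If $\xi\neq\eta$, it holds because $\sigma_1(\eta')=\sigma_0(\eta)$. So the two conditions are compatible.

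Take a filter that meets, for each $m<\w$, $\alpha<\w_2$ and $\gamma<\w_1$, the dense set of conditions with $n\geq m$ and with $(\xi,\alpha)\in I$ for some $\xi>\gamma$. For each $\xi$ occurring in the filter, let $r_\xi\in\Sigma^\w$ be the union of the sequences assigned to $\xi$. The $r_\xi$ are distinct. Let $X$ be the set of all of them, and let $X_\alpha$ be the set of those $r_\xi$ for which $(\xi,\alpha)$ occurs in the filter.
\end{proof}

We finish as in \cite{MOCA}. For $m<\w$ define $c_m:[X]^2\to2$ as follows. Given $r\neq r'$ with $j=\Delta(r,r')$, let $c_m(r,r')=1$ if $r(j)$ and $r'(j)$ have the same first coordinate $s$, with $m<|s|$ and $s(m)=1$. Otherwise let $c_m(r,r')=0$. Each $c_m$ is continuous.

Suppose $\ARS$ holds. For each $m$, partition $X$ into countably many $c_m$--homogeneous sets and assign to each of them a colour for which it is homogeneous. Let $d_r(m)$ be the colour of the piece containing $r$.

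If $r\neq r'$ are in $X_\alpha$ and $r\restr(m+1)=r'\restr(m+1)$, then $c_m(r,r')=y_\alpha(m)$. So a piece of colour $1-y_\alpha(m)$ has countable intersection with $X_\alpha$. It follows that $d_r=y_\alpha$ for all but countably many $r\in X_\alpha$. Hence all the $y_\alpha$ belong to $\{d_r:r\in X\}$, a set of size at most $\aleph_1$. This contradiction proves the first assertion of Theorem \ref{ars}.

For the second assertion, $\MA+2^{\aleph_0}>\aleph_2$ implies the forcing axiom we have used, and $\ARS$ refutes $\CH$ (\cite{ARS}; see also the introduction of \cite{GN}). \qed

\section{Applications: $\PID_{\w_1}$ and the continuum}\label{apps}

We close with three more consequences of the coding. The first shows that c.c.c.\ forcing cannot produce $\PID_{\w_1}$ while enlarging $2^{\aleph_1}$, whatever the ground model.

\begin{proposition}
If $V[G]$ is a c.c.c.\ extension of $V$ satisfying $\PID_{\w_1}$, then $(2^{\aleph_1})^{V[G]}=(2^{\aleph_1})^V$.
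\end{proposition}

\begin{proof}
We argue as in \cite{B76}. Let $\lambda=(2^{\aleph_1})^V$. If the conclusion fails, then by Theorem \ref{main} there are names $\dot A_i$, for $i<\lambda^+$, and a condition $p$ forcing that they denote uncountable subsets of $\w_1$ with pairwise countable intersections. By the c.c.c.\ there is $d:[\lambda^+]^2\to\w_1$ in $V$ such that $p$ forces $\dot A_i\cap\dot A_j\subseteq d(i,j)$. By the Erd\H{o}s--Rado theorem, $d$ has a constant value $\gamma$ on the pairs from a set of size $\aleph_2$. The corresponding sets $\dot A_i\setminus\gamma$ are forced to be $\aleph_2$--many disjoint nonempty subsets of $\w_1$, which is absurd.
\end{proof}

\begin{proposition}
$\PID_{\w_1}$ implies that there is no real--valued measurable cardinal $\kappa\leq2^{\aleph_0}$. Equivalently, Lebesgue measure has no countably additive extension to all sets of reals.
\end{proposition}

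\begin{proof}
Suppose $\kappa\leq2^{\aleph_0}$ is real--valued measurable. Then $\kappa$ is weakly inaccessible, and by a theorem of Solovay (see \cite{Jech}, Chapter 22) every $d:[\kappa]^2\to\w_1$ takes only countably many values on the pairs from some set of size $\kappa$. Take $\kappa$--many sets $A_i$ as in Theorem \ref{main} and let $d(i,j)=\sup(A_i\cap A_j)$. We obtain $\gamma<\w_1$ such that $\kappa$--many of the nonempty sets $A_i\setminus\gamma$ are pairwise disjoint, a contradiction.
\end{proof}

The last application says that under $\PID_{\w_1}$ the cardinal known as \emph{stick} equals the continuum.

\begin{proposition}
Assume $\PID_{\w_1}$. There are $2^{\aleph_0}$--many uncountable subsets of $\w_1$ with pairwise finite intersections. Hence, if $\mathcal A$ is a family of infinite sets and every uncountable subset of $\w_1$ includes a member of $\mathcal A$, then $|\mathcal A|\geq2^{\aleph_0}$.
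\end{proposition}

\begin{proof}
Take a code for each $x:\w_1\to2$ that vanishes on $\w_1\setminus\w$, and discard its intervals with finite left endpoint. By Lemma \ref{ad} the resulting sets have pairwise finite intersections. No infinite set is included in two of them.
\end{proof}

The proof of Theorem \ref{outer} also marks a limit of the method. It shows that, over a model of $\PFA$, no proper forcing with the $\aleph_2$--c.c.\ adds a code for a new real. So codes cannot in general be added by such forcings, and this is why we do not obtain $2^{\aleph_0}=\aleph_2$ from the restriction of $\PFA$ to $\aleph_2$--c.c.\ posets. We also do not know whether the hypothesis on stationary subsets of $\w_2$ can be removed from Theorem \ref{outer}.

\end{document}
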